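\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks

\begin{document}

\title{When and by How Much Feedback Increases the Capacity of Channels With Burst Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite-alphabet channels driven by an input-independent state process with arbitrary memory are considered, with or without an input cost. A single-letter necessary and sufficient condition is found for feedback to leave capacity unchanged under every stationary ergodic state process. Either the backward channel does not depend on the state, or the Kuhn--Tucker conditions continue to hold when the transmitter and the receiver have different beliefs about the state. The second alternative forces a form of quasi-symmetry. For every other channel, feedback strictly increases capacity for a dense set of Markov state processes. The largest possible feedback gain of a noise-erasure channel is then determined exactly, as a ratio for every cost function and as a difference for the Hamming cost. These results are sharp discrete counterparts of the Pinsker--Ebert and Cover--Pombra bounds. For binary inputs of average weight at most $\beta\le 1/2$, feedback multiplies capacity by at most $1/(4\beta(1-\beta))$, and the largest additive gain over all $\beta$ and all noise processes is about $0.141$ bit.
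\end{abstract}

\section{Introduction}
Feedback does not increase the capacity of a discrete memoryless channel (DMC)~\cite{Shannon}. When noise comes in bursts, past outputs tell the transmitter something about the noise to come, and a gain is to be expected. For colored Gaussian noise this gain is at most a factor of two, by a result of Pinsker and Ebert~\cite{Ebert}, and at most half a bit~\cite{CoverPombra}. Over finite alphabets, some channels gain nothing however strong the memory is, while the same channels can gain once the input has a cost. This paper identifies all channels that never gain, and finds how large the gain caused by a cost can be.

\subsection{Symmetric channels and input costs}
Alajaji~\cite{Alajaji} proved that feedback does not increase the capacity of a modulo-additive channel, whatever the noise process. The conclusion was extended to a wider symmetric class in~\cite{AlajajiFuja}, to symmetric finite-state Markov channels in~\cite{Sen}, and to compound additive channels in~\cite{Loyka}. Song, Alajaji and Linder~\cite{SAL} proved it for the \emph{noise-erasure channel} (NEC)
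\begin{equation}
Y_i=\theta(X_i,Z_i)=\begin{cases}h(X_i,Z_i),&Z_i\in\cQ,\\ e,&Z_i=e,\end{cases}\label{eq:nec}
\end{equation}
where $\cQ=\{0,\dots,q-1\}$, $q\ge2$, is the input alphabet, $e$ is the erasure symbol, and $h:\cQ\times\cQ\to\cQ$. Their invertibility conditions are equivalent to:
\begin{itemize}
\item (S-I) $h(x,\cdot)$ is one-to-one for every $x$;
\item (S-II) $h(\cdot,z)$ is one-to-one for every $z$.
\end{itemize}
All of these results give sufficient conditions. NECs that lack the symmetry are posed as an open direction in~\cite{SAL}.

Under a cost constraint, feedback increases capacity for certain Markov noise processes. This was shown by Alajaji and Whalen~\cite{AlajajiWhalen} for additive channels and in~\cite{SAL} for NECs. Neither paper determines how large the gain can be. For real-valued additive channels, the effect of dependence between input and noise on the output entropy is studied in~\cite{Piera}. Feedback can also help when the receiver observes a Markov state~\cite{Viswanathan}. For channels whose state is the previous output, a model different from ours, classes with no gain are given in~\cite{POST,ZCW}.

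\subsection{Channel model}
Let $\cX,\cY,\cS$ be finite sets and let $\{W_s\}_{s\in\cS}$ be arbitrary DMCs from $\cX$ to $\cY$. The state process $\bS=\{S_i\}$ is independent of the message and is not given to either terminal. Conditioned on the message, on $\bS$ and on $Y^{i-1}$, the output $Y_i$ has distribution $W_{S_i}(\cdot|X_i)$. The model includes Gilbert--Elliott channels, finite-state fading channels with or without receiver side information, and every channel of the form $Y_i=\theta(X_i,Z_i)$.

The cost function is $b:\cX\to[0,\infty)$, normalized so that $\min b=0$, and the cost level is $\beta>0$. A code of length $n$ must satisfy $\sum_i b(X_i)\le n\beta$ for every message and output sequence. The capacities without feedback and with noiseless output feedback are $C(\beta)$ and $C_{FB}(\beta)$. The choice $b\equiv0$ gives the unconstrained problem. Logarithms are natural, $h_b$ is the binary entropy function, and $\bar H$ denotes entropy rate.

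\subsection{Contributions}
The first result is a dichotomy for every family $\{W_s\}$, every $b$ and every $\beta$ (Theorem~\ref{thm:main}). If one of two single-letter conditions holds, then $C_{FB}(\beta)=C(\beta)$ for all stationary ergodic state processes. If neither holds, then $C_{FB}(\beta)>C(\beta)$ for a dense set of Markov state processes. The main idea is that, unless the first condition holds, a state process can be built under which the transmitter and the receiver come to hold any two prescribed beliefs about the next state.

We then show that the second condition is a symmetry condition (Theorem~\ref{thm:sym}). For channels $Y=\theta(X,Z)$ without cost, the whole criterion becomes combinatorial (Corollary~\ref{cor:det}). In particular, S-I and S-II are necessary for the theorem of~\cite{SAL} under a nondegeneracy assumption (Corollary~\ref{cor:latin}).

Finally we determine the largest gain of an NEC over all stationary ergodic noise-erasure processes (Theorems~\ref{thm:add} and~\ref{thm:ratio}). For $q=2$, $b(x)=x$ and $0<\beta<1/2$, the answers are
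\[
\sup\,[C_{FB}(\beta)-C(\beta)]=\beta\log\frac{1}{\exp(h_b(\beta))-1},
\qquad
\sup\frac{C_{FB}(\beta)}{C(\beta)}=\frac1{4\beta(1-\beta)} .
\]

Section~\ref{sec:prelim} collects the coding tools. Sections~\ref{sec:when} and~\ref{sec:sym} prove and interpret the dichotomy. Sections~\ref{sec:add} and~\ref{sec:ratio} treat the additive and multiplicative gains, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}
\subsection{Block capacity-cost functions}
\begin{definition}
A \emph{strategy} of length $n$ is a tuple $f=(f_1,\dots,f_n)$ of maps $f_i:\cY^{i-1}\to\cX$. For a distribution $\pi$ on $\cS^n$, let
\[
W_\pi(y^n|f)=\sum_{s^n}\pi(s^n)\prod_{i=1}^nW_{s_i}\big(y_i|f_i(y^{i-1})\big),
\]
and let $b_\pi(f)$ be the expected total cost of $f$. For a distribution $P$ on strategies, $I_\pi(P)$ is the mutual information across $W_\pi$ and $b_\pi(P)$ is the mean cost.
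\end{definition}

Input sequences are identified with constant strategies; for them we omit the subscript of $b_\pi$. When $\pi$ is the law of $S^n$, let $C_{FB,n}(\beta)$ be the maximum of $I_\pi(P)/n$ subject to $b_\pi(P)\le n\beta$, and let $C_n(\beta)$ be the same maximum over distributions on $\cX^n$. For $\lambda\ge0$ put
\[
c_\lambda(\pi)=\max_P\,[I_\pi(P)-\lambda b_\pi(P)],
\]
where $P$ ranges over distributions on strategies. The Kuhn--Tucker conditions for the DMC $W_\pi$ read as follows.

\begin{lemma}[\cite{Gallager,Blahut}]\label{lem:kt}
A distribution $P$ attains $c_\lambda(\pi)$ if and only if every $f\in\supp P$ maximizes $D(W_\pi(\cdot|f)\|PW_\pi)-\lambda b_\pi(f)$. The maximum value is then $c_\lambda(\pi)$.
\end{lemma}

The next facts are standard. Part (iii) is the bound of~\cite[Theorem~3]{SAL}, stated for our model.

\begin{lemma}\label{lem:coding}
(i) $C(\beta)\le\liminf_n C_n(\beta)$ and $C_{FB}(\beta)\le\liminf_n C_{FB,n}(\beta)$.

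(ii) Suppose that the consecutive $n$-blocks of $\bS$ form a stationary ergodic process. Use on them i.i.d.\ strategies $F_1,F_2,\dots$ of mean cost at most $n\beta$. Then
\[
C_{FB}(\beta)\ge\lim_{k\to\infty}\frac{1}{kn}I(F^k;Y^{kn})\ge\frac1nI(F_1;Y^n).
\]
If the strategies are constant, the same holds for $C(\beta)$.

(iii) If $\bS$ is stationary, then $C(\beta)\le C_l(\beta)+\frac1lH(S^l)-\bar H(\bS)$ for every $l$.
\end{lemma}
\begin{IEEEproof}
Part (i) is Fano's inequality. In (ii), the strategies and output blocks are jointly stationary and ergodic. Random coding and the Shannon--McMillan theorem therefore give the stated rate, and the empirical cost converges to its mean. To meet the constraint surely, code over a fraction $1-\epsilon$ of the time. Send a zero-cost letter in the remaining time, and also whenever the budget would otherwise be exceeded. The latter event has vanishing probability.

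For (iii), when $X^n$ is independent of $S^n$,
\[
I(X^n;Y^n)+H(S^n)=H(Y^n)+H(S^n|X^n,Y^n)-H(Y^n|X^n,S^n).
\]
Over blocks of length $l$, the first two terms on the right are subadditive and the third is additive. Now use (i) and the concavity of $C_l$.
\end{IEEEproof}

\subsection{Switching processes}
\begin{definition}
An \emph{$m$-letter mixture} is a list of distributions $\pi_1,\dots,\pi_J$ on $\cS^m$ with positive weights $a_j$ summing to one. Its rates are
\begin{align*}
R(\beta)&=\frac1m\max\Big\{\sum_ja_jI_{\pi_j}(P):\ P\text{ on }\cX^m,\ b(P)\le m\beta\Big\},\\
R_{FB}(\beta)&=\frac1m\max\Big\{\sum_ja_jI_{\pi_j}(P_j):\ P_j\text{ on strategies},\ \sum_ja_jb_{\pi_j}(P_j)\le m\beta\Big\}.
\end{align*}
\end{definition}
Both rates are concave and nondecreasing on $[0,\infty)$, with values in $[0,\log|\cY|]$.

Suppose that the $W_s$ are not all equal, and fix $s_0,s_1,x^*$ with $W_{s_0}(\cdot|x^*)\ne W_{s_1}(\cdot|x^*)$. Given a mixture and an integer $r\ge2$, build a \emph{frame} of states by drawing a label $j$ with probability $a_j$ and concatenating:
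\begin{itemize}
\item a prefix consisting of $s_1$, then $m$ copies of $s_0$, then $s_1$;
\item a header of $J$ segments of length $r$, the $j$th filled with $s_1$ and the others with $s_0$;
\item a payload of $r^2$ independent $m$-blocks with law $\pi_j$.
\end{itemize}
The frame length is $L=m+2+Jr+mr^2$. Independent frames, shifted by an independent uniform phase in $\{0,\dots,L-1\}$, form a stationary ergodic \emph{switching process}. A feedback encoder can learn the label by training, as for compound channels~\cite{Wolfowitz}. This gives the following lemma, proved in the Appendix.

\begin{lemma}\label{lem:switch}
For every $\epsilon>0$ and all large $r$, the switching process satisfies
\[
\limsup_{n}C_n(\beta)\le R(\beta)+\epsilon,\qquad C_{FB}(\beta)\ge R_{FB}(\beta)-\epsilon .
\]
\end{lemma}

\section{Channels for which feedback never increases capacity}\label{sec:when}
Let $P$ be a distribution on $\cX$ and let $\lambda\ge0$. Call $(P,\lambda)$ \emph{$\beta$-matched} if $b(P)\le\beta$, with equality when $\lambda>0$. For distributions $\pi,\pi'$ on $\cS$, write $Q_{\pi'}=PW_{\pi'}$ and
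\[
d(x;\pi,\pi')=D\big(W_\pi(\cdot|x)\,\|\,Q_{\pi'}\big)-\lambda b(x)\in(-\infty,\infty].
\]
A state is identified with the point mass at that state. We say that $(P,\lambda)$ is \emph{extremal at $(\pi,\pi')$} if every $x\in\supp P$ maximizes $d(\cdot;\pi,\pi')$ over $\cX$. For $\pi=\pi'$ this is the Kuhn--Tucker condition of $W_\pi$. Consider two properties.
\begin{itemize}
\item (A) The pair is extremal at $(s,s)$ for every $s$. Also, for every $x\in\supp P$ and every $y$, the ratio $W_s(y|x)/Q_s(y)$ is the same for all $s$ with $Q_s(y)>0$.
\item (B) The pair is extremal at $(\pi,\pi')$ for all $\pi$ and $\pi'$.
\end{itemize}
The ratio condition in (A) says that the backward channel from $Y$ to $X$ does not depend on the state. In (B), $\pi$ and $\pi'$ play the roles of the transmitter's and the receiver's beliefs.

A sequence of stationary processes is said to \emph{converge} to $\bS$ if its finite-dimensional distributions and entropy rates converge to those of $\bS$. A \emph{positive chain} is a stationary Markov chain of some finite order with all transition probabilities positive.

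\begin{theorem}\label{thm:main}
Fix $\{W_s\}$, $b$ and $\beta>0$.

(i) If some $\beta$-matched pair $(P,\lambda)$ satisfies (A) or (B), then $C_{FB}(\beta)=C(\beta)$ for every stationary ergodic state process, and i.i.d.\ inputs with law $P$ achieve this capacity.

(ii) Otherwise, every stationary state process is the limit of positive chains for which $C_{FB}(\beta)>C(\beta)$. For each of these chains, the inequality persists under small changes of the transition probabilities.
\end{theorem}

\begin{IEEEproof}[Proof of part (i)]
Let $\pi$ be the law of $S^n$. By Lemma~\ref{lem:coding}(i) and (ii), it suffices to show that the product distribution $P^n$ attains $C_{FB,n}(\beta)$.

Assume (A). For a random strategy $F$ of mean cost at most $n\beta$,
\[
I(F;Y^n)\le I(F;Y^n|S^n)\le\sum_{i=1}^nE\,D\big(W_{S_i}(\cdot|X_i)\|Q_{S_i}\big)\le n\big(E\,c_\lambda(S_1)+\lambda\beta\big).
\]
Under $P^n$ the last two inequalities are equalities. So is the first, because the conditional law of $X^n$ given $(Y^n,S^n)=(y^n,s^n)$ is $\prod_iP(x_i)W_{s_i}(y_i|x_i)/Q_{s_i}(y_i)$, which does not depend on $s^n$.

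Assume (B). Let $Q=P^nW_\pi$ and $\Lambda(f)=D(W_\pi(\cdot|f)\|Q)-\lambda b_\pi(f)$. Extremality at $(s,s)$ gives $W_s(\cdot|x)\ll Q_s$ for all $x$, so $\Lambda$ is finite. Fix a strategy $f$ and a sequence $x^n\in\supp P^n$, and put
\[
f^{(i)}=(f_1,\dots,f_i,x_{i+1},\dots,x_n),\qquad U=(Y^{i-1},Y_{i+1}^n).
\]
The pair $(S^n,U)$ has the same law under $f^{(i)}$ and $f^{(i-1)}$. Let $\pi_U$ be the posterior of $S_i$ given $U$ under this law, and let $\pi'_U$ be the posterior when the input has law $P^n$. Under $Q$, the law of $Y_i$ given $U$ is $Q_{\pi'_U}$. The chain rule for divergence, with $U$ taken first, gives
\[
\Lambda(f^{(i)})-\Lambda(f^{(i-1)})=E\big[d(f_i(Y^{i-1});\pi_U,\pi'_U)-d(x_i;\pi_U,\pi'_U)\big]\le0 .
\]
Summing over $i$ yields $\Lambda(f)\le\Lambda(x^n)$. By Lemma~\ref{lem:kt}, $P^n$ attains $c_\lambda(\pi)$. Since $(P,\lambda)$ is $\beta$-matched, $P^n$ attains $C_{FB,n}(\beta)$.
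\end{IEEEproof}

Part (ii) rests on two lemmas. For a distribution $P_m$ on $\cX^m$, call $(P_m,\lambda)$ \emph{universal} if $P_m$ attains $c_\lambda(\pi)$ for every $\pi$ on $\cS^m$, and $b(P_m)\le m\beta$ with equality when $\lambda>0$.

\begin{lemma}\label{lem:univ}
Suppose that $R_{FB}(\beta)=R(\beta)$ for every mixture. Then there are $\lambda\ge0$ and an exchangeable sequence $X_1,X_2,\dots$ such that $(P_{X^m},\lambda)$ is universal for every $m$. With this input and any fixed state sequence, the outputs are independent.
\end{lemma}
\begin{IEEEproof}
Fix $m$ and an $m$-letter mixture. Let $\lambda$ be a supergradient of $R_{FB}$ at $\beta$, so that $0\le\lambda\le(\log|\cY|)/\beta$. Let $P_m$ attain $R(\beta)$. Then
\[
m\big(R(\beta)-\lambda\beta\big)\le\sum_ja_j\big[I_{\pi_j}(P_m)-\lambda b(P_m)\big]\le\sum_ja_jc_\lambda(\pi_j)\le m\big(R_{FB}(\beta)-\lambda\beta\big).
\]
The two ends are equal. Hence $P_m$ attains every $c_\lambda(\pi_j)$, and $\lambda(b(P_m)-m\beta)=0$. These are closed conditions on $(P_m,\lambda)$, which ranges over a compact set. The finite list $\pi_1,\dots,\pi_J$ was arbitrary, so a universal pair exists.

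A universal $P_m$ maximizes $I_\pi-\lambda b$ among distributions on $\cX^m$ for every $\pi$, and the maximum is $c_\lambda(\pi)$. Permuting the coordinates of $P_m$ has the same effect on $I_\pi(P_m)$ as permuting those of $\pi$ in the inverse way. Thus every permutation of $P_m$ is universal. By concavity their average is universal, so we may take $P_m$ exchangeable.

Split the coordinates into two consecutive groups, with input marginals $P',P''$. For any $\pi=\pi'\times\pi''$,
\begin{align*}
c_\lambda(\pi')+c_\lambda(\pi'')\le c_\lambda(\pi)&=I_\pi(P_m)-\lambda b(P_m)\\
&\le[I_{\pi'}(P')-\lambda b(P')]+[I_{\pi''}(P'')-\lambda b(P'')]\le c_\lambda(\pi')+c_\lambda(\pi'').
\end{align*}
The first inequality comes from using independent strategies on the two groups. The second is subadditivity of the output entropy. Equality throughout shows that the marginals are universal and that the two groups of outputs are independent. By induction, all outputs are independent when the states are fixed.

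Finally, let $m\to\infty$ along a subsequence on which $\lambda$ and all finite-dimensional marginals converge. The properties just proved pass to the limit.
\end{IEEEproof}

\begin{lemma}\label{lem:beliefs}
In the setting of Lemma~\ref{lem:univ}, the pair $(P,\lambda)$ with $P=P_{X_1}$ is $\beta$-matched and satisfies (A) or (B).
\end{lemma}
\begin{IEEEproof}
Universality for $m=1$ shows that the pair is $\beta$-matched and extremal at every $(\pi,\pi)$, with $d(x;\pi,\pi)=c_\lambda(\pi)$ on $\supp P$. Let $\bar\pi$ be uniform on $\cS$. The quantity
\begin{equation}
\sum_s\bar\pi(s)D\big(W_s(\cdot|x)\|Q_s\big)-D\big(W_{\bar\pi}(\cdot|x)\|Q_{\bar\pi}\big)=\sum_s\bar\pi(s)c_\lambda(s)-c_\lambda(\bar\pi)\label{eq:gap}
\end{equation}
is therefore the same for all $x\in\supp P$. By the equality case of the log-sum inequality, the left side is zero exactly when $x$ satisfies the ratio condition in (A). If \eqref{eq:gap} is zero, then (A) holds.

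Otherwise the ratio condition fails for \emph{every} $x\in\supp P$. So there is $\kappa\in(0,1)$ such that each $x\in\supp P$ has an output $y=y(x)$ and states $\sigma_0(x),\sigma_1(x)$ for which $W_{\sigma_0(x)}(y|x)$, $Q_{\sigma_0(x)}(y)$ and $Q_{\sigma_1(x)}(y)$ are positive and
\begin{equation}
\frac{W_{\sigma_1(x)}(y|x)}{W_{\sigma_0(x)}(y|x)}\le\kappa\,\frac{Q_{\sigma_1(x)}(y)}{Q_{\sigma_0(x)}(y)} .\label{eq:kappa}
\end{equation}
We prove (B). Fix $x\in\supp P$, $x'\in\cX$, and $\pi,\pi'$, with $\pi'$ of full support for now. By exchangeability there is a sequence $x^{n+1}$ of positive probability with $x_{n+1}=x$. Put $y_i=y(x_i)$ for $i\le n$.

Define a law on $\cS^{n+1}$ through a hidden bit $V$ with prior odds
\[
\frac{\Pr(V=1)}{\Pr(V=0)}=n\prod_{i=1}^n\frac{Q_{\sigma_0(x_i)}(y_i)}{Q_{\sigma_1(x_i)}(y_i)} .
\]
Set $S_i=\sigma_V(x_i)$ for $i\le n$. Draw $S_{n+1}$ from $\pi$ if $V=0$ and from $\pi'$ if $V=1$.

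Under the input $P_{X^{n+1}}$, the outputs are conditionally independent given the states, with laws $Q_{S_i}$. Hence the odds of $V=1$ given $Y^n=y^n$ equal $n$. The conditional law of $Y_{n+1}$ is then $Q_{\pi'_n}$, where $\pi'_n\to\pi'$. Under the fixed input $x^n$, the output $y^n$ has positive probability, and by \eqref{eq:kappa} the odds of $V=1$ given this output are at most $n\kappa^n$. The resulting posterior $\pi_n$ of $S_{n+1}$ thus tends to $\pi$.

Compare $x^{n+1}$ with the strategy that differs from it only by sending $x'$ at time $n+1$ when $Y^n=y^n$. Universality, Lemma~\ref{lem:kt} and the chain rule give
\[
\Pr(Y^n=y^n|x^n)\,\big[d(x';\pi_n,\pi'_n)-d(x;\pi_n,\pi'_n)\big]\le0 .
\]
Since $W_s(\cdot|x')\ll Q_s$ for all $s$ and $x'$, the distribution $Q_{\pi'}$ is positive on every output that can occur. So $d$ is continuous at $(\pi,\pi')$, and $d(x';\pi,\pi')\le d(x;\pi,\pi')$. For general $\pi'$, apply this to $(1-\epsilon)\pi'+\epsilon\bar\pi$ and let $\epsilon\to0$. Both divergences converge in $[0,\infty]$.
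\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(ii)]
The $W_s$ are not all equal, since otherwise an optimal input distribution and its Lagrange multiplier would satisfy (A). By Lemmas~\ref{lem:univ} and~\ref{lem:beliefs}, some $m$-letter mixture $(\pi_j,a_j)$ has $R_{FB}(\beta)>R(\beta)$.

Let $\bS$ be stationary, $\delta\in(0,1)$ and $k\ge1$. Form the $km$-letter mixture that gives weight $1-\delta$ to the law of $S^{km}$ and weight $\delta a_j$ to $\pi_j^{\otimes k}$. Its rates satisfy
\[
R'(\beta)\le(1-\delta)C_{km}(\beta)+\delta R(\beta)<(1-\delta)C_{km}(\beta)+\delta R_{FB}(\beta)\le R'_{FB}(\beta),
\]
where $C_{km}$ refers to $\bS$. The first inequality uses subadditivity over $m$-blocks and the concavity of $R$. By Lemma~\ref{lem:switch}, for large $r$ the corresponding switching process $\bS^*$ has $C_{FB}(\beta)>\limsup_nC_n(\beta)$. By Lemma~\ref{lem:coding}(i), for some $l$ it satisfies
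\begin{equation}
C_{FB,l}(\beta)>C_l(\beta)+\tfrac1lH(S_1^*,\dots,S_l^*)-\bar H(\bS^*).\label{eq:open}
\end{equation}

Let $\delta\to0$ and $k\to\infty$, with $r$ growing fast enough. A window of fixed length then falls inside a single copy of $S^{km}$ with probability tending to one. Also $\bar H(\bS^*)$, which is the entropy of a frame divided by its length, differs from $H(S^{km})/(km)$ by $o(1)$. So $\bS^*$ converges to $\bS$.

The right side of \eqref{eq:open} is continuous in the $l$-dimensional distribution and the entropy rate. The left side is lower semicontinuous, as one sees by mixing an optimal distribution with a small weight on a zero-cost strategy. Thus \eqref{eq:open} holds for all stationary processes near $\bS^*$. A positive chain is mixing, so for a positive chain \eqref{eq:open} and Lemma~\ref{lem:coding}(ii) and (iii) give $C_{FB}(\beta)>C(\beta)$.

It remains to approximate $\bS^*$ by positive chains. Mix its $(t+1)$-block distribution with the uniform one, giving the latter weight $\epsilon_t>0$. The result is shift-consistent and defines a positive chain of order $t$. If $\epsilon_t\to0$ fast enough, the entropy rate of this chain is $H(S^*_{t+1}|S_1^*,\dots,S_t^*)+o(1)$, so the chains converge to $\bS^*$. The last assertion holds because the stationary law and entropy rate of a positive chain are continuous in its transition probabilities.
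\end{IEEEproof}

\section{The role of quasi-symmetry}\label{sec:sym}
Condition (B) mentions no permutations, but it forces a symmetric structure. Discard outputs that never occur. Put $y$ and $y'$ in the same \emph{class} if the vectors $(Q_s(y))_s$ and $(Q_s(y'))_s$ are proportional. For an NEC satisfying S-I and S-II, with uniform input, the classes are $\cQ$ and $\{e\}$.

\begin{theorem}\label{thm:sym}
If $(P,\lambda)$ satisfies (B), then neither of the following depends on $x\in\supp P$:

(i) the probability $W_s(\mathcal{C}|x)$, for each state $s$ and each class $\mathcal{C}$;

(ii) the law of the posterior distribution of a uniformly distributed state, given the output under input $x$.

Conversely, if $P$ has full support and the pair is extremal at every $(s,s)$, then (i) and (ii) imply (B).
\end{theorem}

Property (ii) says that the inputs in use are equivalent experiments about the state in the sense of Blackwell~\cite{Blackwell}.

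\begin{IEEEproof}
Let $w_{x,y}=(W_s(y|x))_s$ and $g_y=(Q_s(y))_s$. For a nonzero nonnegative vector $w$, let $|w|$ be the sum of its entries and $\hat w=w/|w|$. Fix $x,x'\in\supp P$ and let
\[
\Delta(\pi,\pi')=D\big(W_\pi(\cdot|x)\|Q_{\pi'}\big)-D\big(W_\pi(\cdot|x')\|Q_{\pi'}\big).
\]
The same formula defines $\Delta$ for unnormalized positive vectors. It is homogeneous of degree one in $\pi$ and of degree zero in $\pi'$. Grouping proportional vectors gives
\begin{equation}
\Delta(\pi,\pi')=\sum_v\alpha_v\langle\pi,v\rangle\log\langle\pi,v\rangle-\sum_v\langle\pi,\gamma_v\rangle\log\langle\pi',v\rangle+\langle\pi,\xi\rangle,\label{eq:delta}
\end{equation}
where $v$ runs over finitely many probability vectors, $\xi$ is a constant vector, and
\[
\alpha_v=\sum_{y:\hat w_{x,y}=v}|w_{x,y}|-\sum_{y:\hat w_{x',y}=v}|w_{x',y}|,\qquad
\gamma_v=\sum_{y:\hat g_y=v}(w_{x,y}-w_{x',y}).
\]
Property (i) says that all $\gamma_v$ vanish, and (ii) says that all $\alpha_v$ vanish.

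Under (B), $\Delta(\pi,\pi')=\lambda(b(x)-b(x'))|\pi|$. Choose a positive vector $p$ for which the numbers $t_v=\langle p,v\rangle$ are distinct. The functions $1$ and $\log(t+t_v)$ are linearly independent on $t>0$, so taking $\pi'=p+t\mathbf 1$ in \eqref{eq:delta} gives $\gamma_v=0$. The functions $1$, $t$ and $(t+t_v)\log(t+t_v)$ are also independent, as differentiating twice shows. Taking $\pi=p+t\mathbf 1$ then gives $\alpha_v=0$.

Conversely, (i) and (ii) give $\Delta(\pi,\pi')=\langle\pi,\xi\rangle$. Let $\pi=\pi'$ tend to the point mass at $s$. The divergences converge because $W_\pi(\cdot|x)\le Q_\pi/P(x)$, and extremality at $(s,s)$ gives $\xi_s=\lambda(b(x)-b(x'))$. So $d(\cdot;\pi,\pi')$ is constant on $\cX$ for positive $\pi,\pi'$. Taking limits first in $\pi$ and then in $\pi'$ gives (B).
\end{IEEEproof}

\begin{corollary}\label{cor:det}
Let $Y_i=\theta(X_i,Z_i)$ for an arbitrary function $\theta$ on finite alphabets, with no cost, and let $\cY_z=\theta(\cX,z)$. Then $C_{FB}=C$ for every stationary ergodic noise process if and only if there is a distribution $P$ under which $\theta(X,z)$ is uniform on $\cY_z$ for every $z$, and one of the following holds.
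\begin{itemize}
\item (a) For each $y$, the set $\{(x,z):x\in\supp P,\ \theta(x,z)=y\}$ is a Cartesian product.
\item (b) Any two sets $\cY_z$ are equal or disjoint. Also, if $\theta(x',z)=\theta(x',z')$ for some $x'\in\cX$, then $\theta(x,z)=\theta(x,z')$ for all $x\in\supp P$.
\end{itemize}
\end{corollary}
\begin{IEEEproof}
Extremality at $(z,z)$ means that $P$ maximizes $H(\theta(X,z))$, which is the uniformity condition. The backward channel given $(y,z)$ is $P$ conditioned on $\{x:\theta(x,z)=y\}$. So the ratio condition in (A) is (a).

Extremality at $(z,z')$ makes $Q_{z'}$ constant on $\cY_z$, so $\cY_z$ is contained in $\cY_{z'}$ or disjoint from it. Thus (B) implies that the sets $\cY_z$ are equal or disjoint. When they are, $d(x;\pi,\pi')$ equals $-H(\theta(x,Z))$, with $Z\sim\pi$, plus a term that does not depend on $x$ and is finite for positive $\pi'$. Condition (B) then says that $H(\theta(x,Z))\le H(\theta(x',Z))$ for all $x\in\supp P$, all $x'$ and all laws of $Z$. Testing laws supported on two points shows that this is equivalent to the second requirement of (b).
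\end{IEEEproof}

\begin{corollary}\label{cor:latin}
In \eqref{eq:nec}, suppose that the maps $h(\cdot,z)$, $z\in\cQ$, are distinct and that at least one of them is a bijection. With no cost, $C_{FB}=C$ for every stationary ergodic noise-erasure process if and only if S-I and S-II hold.
\end{corollary}
\begin{IEEEproof}
S-I and S-II give (b) with uniform $P$. Conversely, let $h(\cdot,z_0)$ be a bijection. Then $P$ in Corollary~\ref{cor:det} must be uniform. Under (a), each $y\in\cQ$ arises from a single $x$, so all the maps equal $h(\cdot,z_0)$, a contradiction. Hence (b) holds. For $z\in\cQ$, the set $\cY_z$ meets $\cY_{z_0}=\cQ$ and so equals $\cQ$, which is S-II. Two maps that agree at one input agree everywhere, which gives S-I.
\end{IEEEproof}

\begin{obs}[The two alternatives do not combine]
For binary $x$, the channel $\theta(x,(z_0,z_1))=(x,z_x)$ satisfies (a) but not (b). The channel $x\oplus z$ satisfies (b) but not (a). Take their union, with disjoint noise alphabets and disjoint output alphabets. The uniform input is optimal for every memoryless noise process on the union. Yet both (a) and (b) fail, so feedback increases capacity for a dense set of Markov noise processes. A common optimal input distribution is therefore not sufficient.
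\end{obs}

\section{Largest additive gain of an NEC}\label{sec:add}
From now on the channel is an NEC satisfying S-I and S-II. Let $Y^n$ be the output under a random strategy $F$. Let $N_1,N_2,\dots$ be i.i.d.\ inputs independent of $(F,Z^n)$, and put $Y_i'=\theta(N_i,Z_i)$ with the same noise. By S-I, the strategy and the output determine the noise. Hence $I(F;Y^n)=H(Y^n)-H(Z^n)$, and likewise for $N^n$. With $U_i=(Y^{i-1},Y'_{i+1},\dots,Y'_n)$,
\begin{equation}
I(F;Y^n)-I(N^n;Y'^n)=H(Y^n)-H(Y'^n)=\sum_{i=1}^n\big[H(Y_i|U_i)-H(Y_i'|U_i)\big].\label{eq:hybrid}
\end{equation}
The last step is the telescoping identity familiar from multi-user converses~\cite{CK}.

Consider the Hamming cost $b(x)=\mathbf 1\{x\ne0\}$. For $q=2$ it is the only nonconstant cost up to scaling and relabeling. For $0<\beta<1-1/q$, define
\[
H_q(\beta)=h_b(\beta)+\beta\log(q-1),\quad t_*=\exp H_q(\beta),\quad \rho=\frac{t_*-1}{q-1},\quad\tau=\frac{q\beta}{q-1}.
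\]
Both $\rho$ and $\tau$ lie in $(0,1)$. For larger $\beta$ the uniform input is admissible and there is no gain.

\begin{theorem}\label{thm:add}
For every NEC with the Hamming cost and every $0<\beta<1-1/q$,
\[
\sup\,[C_{FB}(\beta)-C(\beta)]=\beta\log\frac{q-1}{\exp(H_q(\beta))-1}.
\]
The supremum is over stationary ergodic noise-erasure processes. It is unchanged if erasures are excluded.
\end{theorem}

The proof uses the following inequality, proved in the Appendix. Unlike the entropy continuity bounds of~\cite{PW}, it compares an arbitrary perturbation of $Z$ with an independent one.

\begin{lemma}\label{lem:ent}
Let $Y$ and $Z$ take values in $\cQ$, with any joint distribution, and let $\mu$ be the law of $Z$. Then
\[
H(Y)\le H\big((1-\tau)\mu+\tau/q\big)+\Pr(Y\ne Z)\log\frac1\rho .
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:add}]
Let $N_i$ equal $0$ with probability $1-\beta$ and each other letter with probability $\tau/q$. The indicator $E_i=\mathbf 1\{Z_i=e\}$ is a function of $Y_i$ and also of $Y_i'$. So the $i$th term of \eqref{eq:hybrid} equals $H(Y_i|U_i,E_i)-H(Y_i'|U_i,E_i)$, and the event $E_i=1$ contributes zero.

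Condition on a value of $U_i$ and on $E_i=0$, and let $\mu$ be the conditional law of $h(0,Z_i)$. The input $N_i$ is independent of $(U_i,Z_i)$, so by S-II the conditional law of $Y_i'$ is $(1-\tau)\mu+\tau/q$. Moreover, $Y_i\ne h(0,Z_i)$ only if $X_i\ne0$. For $F$ of mean cost at most $n\beta$, Lemma~\ref{lem:ent} therefore gives
\[
I(F;Y^n)-I(N^n;Y'^n)\le\sum_{i=1}^n\Pr(X_i\ne0)\log\frac1\rho\le n\beta\log\frac1\rho .
\]
The upper bound follows from Lemma~\ref{lem:coding}(i) and (ii).

For the lower bound put $\alpha=1-1/t_*$. Since $H_q(\beta)>-\log(1-\beta)$, we have $\alpha>\beta$. The distribution with mass $1/t_*$ at $0$ and $\rho/t_*$ at each other letter has cost $\alpha$ and entropy $H_q(\beta)+\alpha\log(1/\rho)$. Take the one-letter mixture of a point mass on $\cQ$, with weight $\delta=\beta/\alpha$, and the uniform distribution on $\cQ$, with weight $1-\delta$. The first channel is noiseless and the second has zero capacity. Hence
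\[
R(\beta)=\delta H_q(\beta),\qquad R_{FB}(\beta)\ge\delta H_q(\beta)+\beta\log\frac1\rho .
\]
Apply Lemma~\ref{lem:switch} with $s_0,s_1\in\cQ$.
\end{IEEEproof}

\begin{obs}[Binary channels and extremal noise]
For $q=2$, the maximum over $\beta$ of the formula is numerically $0.141$ bit, near $\beta=0.126$. For every $q$, the supremum is also approached by pure burst erasure channels. Let the erasures form a two-state Markov chain with erasure probability $1-\delta$. Then $C(\beta)=\delta H_q(\beta)$. With feedback, use the cost-$\alpha$ distribution above after each unerased symbol and send $0$ after each erasure. The rate tends to $\delta H_q(\alpha)$ as the bursts lengthen.
\end{obs}

\begin{obs}[Linear cost]
For modulo-$q$ addition and the cost $b(x)=x$ of~\cite{AlajajiWhalen,SAL}, the gain is less than one nat for all $q$, $\beta$ and noise-erasure processes. If $N$ is independent of $(X,Z)$, then
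\[
H(X\oplus Z)\le I(X,Z;N\oplus Z)+H(X\ominus N)=H(N\oplus Z)+I(X;X\ominus N).
\]
This is Ruzsa's triangle inequality~\cite{Ruzsa}; see also~\cite{ZamirErez}. By \eqref{eq:hybrid} and concavity, the gain is at most the maximum of $I(X;X\ominus N)$ subject to $EX\le\beta$, for any $N$ with $EN\le\beta$.

Let $N=G\bmod q$, where $G$ is geometric on $\{0,1,\dots\}$ with mean $\beta$. Put $V=X-G$ and $a=\Pr(V\le0)$. Then $I(X;X\ominus N)\le H(V)-H(G)$. Given $V\le0$, the variable $-V$ has the law of $G$, so we may assume $a<1$. As $EV\le0$, we get $E[V|V>0]\le t\beta$ with $t=a/(1-a)$. The maximum entropy on $\{0,1,\dots\}$ at mean $u$ is $\log u+(1+u)\log(1+1/u)$, and the second term is decreasing. Hence $H(V|V>0)\le H(G)+\max(\log t,0)$. Since $\log t\le0.3(1+t)$, we conclude that $H(V)-H(G)\le h_b(a)+0.3<1$.
\end{obs}

\section{Largest multiplicative gain of an NEC}\label{sec:ratio}
Let the cost function now be arbitrary, and let $\upsilon$ be uniform on $\cQ$. For an input distribution $P$, the matrix $T_P(y|z)=\sum_xP(x)\mathbf 1\{h(x,z)=y\}$ on $\cQ$ is doubly stochastic. Define
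\[
\eta(P)=\sup_{\mu\ne\upsilon}\frac{D(\mu T_P\|\upsilon)}{D(\mu\|\upsilon)},\qquad\eta_\beta=\min_{b(P)\le\beta}\eta(P).
\]
The first quantity is the contraction coefficient of Ahlswede and G\'acs~\cite{AG}. It is lower semicontinuous, so the minimum exists. Convexity of divergence gives $\eta(P)\le1-q\min_xP(x)$, so $\eta_\beta<1$.

\begin{theorem}\label{thm:ratio}
For every NEC, every cost function and every $\beta>0$,
\[
\sup\frac{C_{FB}(\beta)}{C(\beta)}=\frac1{1-\eta_\beta},
\]
where the supremum is over stationary ergodic noise-erasure processes with $C(\beta)>0$. For $q=2$, $b(x)=x$ and $\beta\le1/2$, its value is $1/(4\beta(1-\beta))$.
\end{theorem}
\begin{IEEEproof}
Let the law $P$ of $N_i$ attain $\eta_\beta$. Let $E^n$ be the erasure pattern and $K$ the expected number of unerased positions. Put
\[
D_n=K\log q-H(Z^n|E^n),\qquad D_n'=K\log q-H(Y'^n|E^n).
\]
Every random strategy satisfies $I(F;Y^n)=H(Y^n|E^n)-H(Z^n|E^n)\le D_n$. Also $I(N^n;Y'^n)=D_n-D_n'$.

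Condition on an erasure pattern and consider an unerased position $i$. The variables $Y_i'$ and $Y'^{i-1}$ are independent given $Z^{i-1}$, so
\[
\log q-H(Y_i'|Y'^{i-1})\le\log q-H(Y_i'|Z^{i-1})\le\eta_\beta\big[\log q-H(Z_i|Z^{i-1})\big].
\]
Summing over $i$ and averaging over patterns gives $D_n'\le\eta_\beta D_n$. By Lemma~\ref{lem:coding},
\begin{equation}
C(\beta)\ge(1-\eta_\beta)\,C_{FB}(\beta).\label{eq:ratio}
\end{equation}

For tightness we may assume $\eta_\beta>0$. Fix $0\le\eta'<\eta_\beta$ and let
\[
\varphi_\mu(P)=D(\mu T_P\|\upsilon)-\eta'D(\mu\|\upsilon).
\]
This function is continuous and convex in $P$. Each admissible $P$ has a $\mu$ with $\varphi_\mu(P)>0$, and by compactness finitely many $\mu_j$ suffice for all admissible $P$. The minimax theorem gives weights $a_j$ with $\sum_ja_j\varphi_{\mu_j}(P)>0$ for every admissible $P$. Discard zero weights and put $A=\sum_ja_jD(\mu_j\|\upsilon)$, which is positive.

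Take the one-letter mixture with weight $\delta a_j$ on $\mu_j$ and weight $1-\delta$ on $\upsilon$, where $\delta\in(0,1)$ satisfies $\delta b(\upsilon)\le\beta$. We have $I_\mu(P)=D(\mu\|\upsilon)-D(\mu T_P\|\upsilon)$, so $R(\beta)\le(1-\eta')\delta A$. Using the uniform input on each $\mu_j$ and a zero-cost letter otherwise gives $R_{FB}(\beta)\ge\delta A$. By Lemma~\ref{lem:switch}, the supremum is at least $1/(1-\eta')$; the switching processes have $C(\beta)>0$ by \eqref{eq:ratio}. Let $\eta'\uparrow\eta_\beta$.

For $q=2$, $T_P$ is a binary symmetric channel with crossover probability $P(1)$, up to relabeling. Hence $\eta(P)=(1-2P(1))^2$~\cite{AG} and $\eta_\beta=(1-2\beta)^2$.
\end{IEEEproof}

\begin{obs}[Doubling]
For binary NECs, the Gaussian inequality $C_{FB}(\beta)\le2C(\beta)$ holds for all noise-erasure processes exactly when $\beta\ge(2-\sqrt2)/4$. No constant factor works for all $\beta$.
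\end{obs}

\section{Conclusion}\label{sec:concl}
Among finite channels with an input-independent state, feedback is useless under all state processes exactly when (A) or (B) holds. Every other channel gains from feedback for a dense set of Markov state processes. For NECs, the largest ratio of the two capacities was found for every cost, and the largest difference for the Hamming cost. These results do not decide equality for one prescribed state process when (A) and (B) fail, and they do not cover intersymbol interference. The exact largest difference for nonbinary inputs with other costs also remains open.

\appendix
\subsection{Proof of Lemma~\ref{lem:switch}}
\begin{IEEEproof}
Without feedback, $X^n$ is independent of the phase and the labels, so conditioning on them can only increase $I(X^n;Y^n)$. Given them, the payload blocks are independent and all other states are fixed. For a given phase, let $n'$ be the number of positions among the first $n$ that lie in complete payload blocks. Their total mean cost is at most $n\beta$. By subadditivity and concavity, the conditional mutual information is at most
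\[
n'R(n\beta/n')+(n-n')\log|\cY|\le nR(\beta)+(n-n')\log|\cY| .
\]
As $n\to\infty$, $n'/n$ tends to $mr^2/L$, which tends to one with $r$. This proves the first bound.

With feedback, the encoder begins by sending $x^*$ for $\lceil\sqrt n\,\rceil$ steps. Call a position of the frame \emph{plain} if its marginal output distribution under $x^*$ is $W_{s_0}(\cdot|x^*)$. The prefix contains a maximal run of exactly $m$ plain positions. No header position is plain, since every $a_j>0$. The payload marginals have period $m$, so its maximal plain runs have length less than $m$ or equal to $mr^2$. The $L$ cyclic shifts of the sequence of marginals are therefore distinct. From the empirical output distributions in the residue classes modulo $L$, both terminals identify the phase with probability tending to one. Training takes $o(n)$ time and cost. We may thus apply Lemma~\ref{lem:coding}(ii) to the i.i.d.\ frames that follow.

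Let $P_1,\dots,P_J$ attain $R_{FB}(\beta)$. Define a random frame strategy $F$ from independent strategies $F_{j,k}\sim P_j$, for $j\le J$ and $k\le r^2$. It sends $x^*$ during the prefix and header, forms an estimate $\hat\jmath$ of the label $j$ from the header outputs, and uses $F_{\hat\jmath,k}$ on the $k$th payload block. By the law of large numbers, the estimate can be chosen so that its largest conditional error probability $\epsilon_r$ tends to zero. Conditioning on $(j,\hat\jmath)$, which is independent of $F$, gives
\[
I(F;Y^L)\ge I(F;Y^L|j,\hat\jmath)-2\log J\ge(1-\epsilon_r)\,mr^2R_{FB}(\beta)-2\log J .
\]
The mean cost per symbol is at most some $\beta_r\ge\beta$ with $\beta_r\to\beta$. Use this scheme for a fraction $\beta/\beta_r$ of the time and a zero-cost letter otherwise. The resulting rate is at least $R_{FB}(\beta)-\epsilon$ for large $r$.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:ent}}
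\begin{IEEEproof}
Fix the law of $Y$. The right side of the inequality is concave in the kernel $P_{Z|Y}$, so it suffices to treat $Z=\phi(Y)$ for a map $\phi:\cQ\to\cQ$. For $z\in\phi(\cQ)$ let $k_z=|\phi^{-1}(z)|-1$. The Gibbs inequality gives
\[
H(Y|Z=z)+\Pr(Y\ne z|Z=z)\log\rho\le\log\sum_{y\in\phi^{-1}(z)}\rho^{\mathbf 1\{y\ne z\}}\le\log(1+k_z\rho).
\]
Since $H(Y)=H(\mu)+H(Y|Z)$, it is enough to show that
\begin{equation}
\sum_{z\in\phi(\cQ)}\mu(z)\log(1+k_z\rho)\le H\big((1-\tau)\mu+\tau/q\big)-H(\mu).\label{eq:cells}
\end{equation}
Let $\psi(u)=u\log u-u+1$ and $\Phi(u)=\psi(u)-\psi((1-\tau)u+\tau)$. The right side of \eqref{eq:cells} is $\frac1q\sum_{z\in\cQ}\Phi(q\mu(z))$. Exactly $\sum_zk_z$ letters lie outside $\phi(\cQ)$, and $\mu$ vanishes on them. So \eqref{eq:cells} follows from
\begin{equation}
u\log(1+k\rho)-\Phi(u)\le k\,\Phi(0),\qquad0\le u\le q,\quad0\le k\le q-1.\label{eq:scalar}
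\end{equation}

We have $\Phi'(u)=\log u-(1-\tau)\log((1-\tau)u+\tau)$, which is strictly increasing. Also $\Phi(1)=\Phi'(1)=0$ and $\Phi(0)=\tau(1-\log\tau)$. We need three further facts:
\begin{equation}
\Phi(q)+(q-1)\Phi(0)=q\log t_*,\qquad\Phi'(q)\le\log t_*,\qquad\frac{\Phi(0)}\rho\le\frac q{t_*}.\label{eq:three}
\end{equation}
The first comes from evaluating the right side of \eqref{eq:cells} at a point mass. For the second, use $\tau-\beta=\tau/q$ and Jensen's inequality:
\[
\Phi'(q)-\log t_*=\tau\Big[\frac1q\log\big(q(1-\beta)\big)+\frac{q-1}q\log\tau\Big]\le\tau\log(1-\beta+\beta)=0 .
\]
Since $1/t_*=(1-\beta)^{1-\beta}(\tau-\beta)^\beta$ and $q\rho/t_*=(\tau/\beta)(1-1/t_*)$, the third is equivalent to
\[
(1-\beta)^{1-\beta}(\tau-\beta)^\beta\le1-\beta+\beta\log\tau .
\]
Fix $\beta$ and regard both sides as functions of $\tau\in(\beta,1]$. They agree at $\tau=1$. With $w=(\tau-\beta)/(1-\beta)$, their derivatives are $\beta/w^{1-\beta}$ and $\beta/\tau$. The first derivative is at least the second because $w^{1-\beta}\le(1-\beta)w+\beta=\tau$. This proves \eqref{eq:three}.

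Now let
\[
g(t)=\max_{0\le u\le q}[u\log t-\Phi(u)],\qquad\ell(t)=\frac{(t-1)\Phi(0)}{\rho}.
\]
Inequality \eqref{eq:scalar} says that $g\le\ell$ on $[1,t_*]$. Put $t_1=\exp\Phi'(q)$, which lies in $(1,t_*]$.

On $[t_1,t_*]$ we have $g(t)=q\log t-\Phi(q)$. By \eqref{eq:three}, this concave function meets $\ell$ at $t_*$, with slope at least that of $\ell$. Hence $g\le\ell$ on this interval.

On $[1,t_1]$ the maximizer $u(t)$ solves $\Phi'(u)=\log t$ and increases with $t$. Therefore
\[
g'(t)=\frac{u(t)}t=\big((1-\tau)u(t)+\tau\big)^{1-\tau}
\]
is increasing, and $g$ is convex there. Since $g(1)=0=\ell(1)$ and $g(t_1)\le\ell(t_1)$, we have $g\le\ell$ on $[1,t_1]$ as well.
\end{IEEEproof}

\end{document}
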